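\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Multi-Grid Method for the Thermodynamic Bethe Ansatz\\
with Cost Nearly Linear in the Number of Digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a multi-grid algorithm for the diagonal thermodynamic Bethe ansatz equations and prove that it converges at every scaling length $r$, starting from the free solution. It gives $p$ digits of the pseudo-energies and of the scaling function in $O(p\log^3p)$ arithmetic operations, whenever the kernel satisfies $1-\hat K(k)\ge0$. In the ultraviolet limit the cost grows polynomially in $\log(1/r)$, and nearly linearly for the minimal and the affine Toda theories.
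\end{abstract}

\section*{METHOD SUMMARY}
\begin{description}
\item[\normalfont\em Key words:] thermodynamic Bethe ansatz, multi-grid methods, Newton's method, complexity.
\item[\normalfont\em Physical problem:] computing the finite-size ground state energy of a diagonal scattering theory to high precision, down to the ultraviolet limit.
\item[\normalfont\em Method of solution:] continuation in the coupling on a coarse grid, then one Newton step and one W-cycle on each finer grid.
\item[\normalfont\em Running time:] see Theorem \ref{main}. The bounds are proved operation counts. No implementation or timings are reported.
\end{description}

\section*{LONG WRITE-UP}

\section{Introduction}

The thermodynamic Bethe ansatz (TBA) turns a factorized $S$-matrix into non-linear integral equations for the ground state energy on a circle \cite{YY,Z1,KM}. Conformal data are extracted by fitting this energy at small scaling length $r$. The fit loses many digits, so the equations must be solved very accurately, on a rapidity interval whose length grows like $\log(1/r)$.

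Borz\`{\i} and Koubek \cite{BK} introduced a multi-grid solver for this task. Its cost is of order $N^2$ on $N$ grid points, and its convergence was tested numerically. Present practice is fixed-point iteration with the fast Fourier transform (FFT), see e.g.\ \cite{vT,Kl}, or Newton-type continuation \cite{Cam}. On the rigorous side, Fring, Korff and Schulz \cite{FKS} obtained existence, uniqueness and error estimates for the fixed-point iteration. Hilfiker and Runkel \cite{HR} found a contraction for a class of systems containing those of Dynkin type. These iterations gain a bounded number of digits per sweep. The trapezoidal grid for $p$ digits has at least of order $p$ points, so the work is quadratic in $p$ even with the FFT. For the sinh-Gordon model the iteration also slows down as $r\to0$: it needs of order $\log^2(1/r)/\log\log(1/r)$ sweeps for the first digit (Proposition \ref{picard}).

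We remove both obstacles. For fixed $r$ our algorithm needs $O(p\log^3p)$ operations. For the minimal and affine Toda theories its total cost is $p\log(1/r)$ times powers of $\log p$ and $\log\log(1/r)$. Up to these logarithms, this is the cost of a single sweep. We know of no earlier TBA solver with a proved bound below quadratic in $p$.

Two facts are responsible. First, halving the mesh squares the quadrature error, and it also squares our bound on the contraction number of the W-cycle. One cycle per level is therefore enough. Second, the linearized equations obey a maximum principle that is uniform in the occupation numbers. This allows a short continuation from the free theory, even when the linearization is badly conditioned.

Several tools are classical. The two-grid formula is due to Brakhage and Atkinson \cite{Br,At}. Its recursive use is the multi-grid method of the second kind \cite{HS,Ha}. One Newton step per level appears in \cite{BR}. Solvers of nearly linear cost in $N$ are known for various integral equations, with errors that are powers of $1/N$ \cite{BL,Va}. Our hypothesis on the kernel makes the Yang--Yang functional \cite{YY} convex. The new contributions are the $r$-dependent stability bounds and the complete cost analysis at exponential accuracy.

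\section{The TBA Equations}

Consider $n$ particles with rescaled masses $M_a\ge1$. Put
\[
\nu_a=rM_a\cosh\beta,\qquad K_{ab}=\frac1{2\pi i}\frac{d}{d\beta}\log S_{ab},\qquad
\Lambda=3+\max\{0,\log(1/r)\},
\]
and let $K$ also denote the matrix convolution operator. The functions
\[
\LL(x)=\log(1+e^{-x}),\qquad \vartheta(x)=-\LL'(x)=\frac1{1+e^x}
\]
act on vectors componentwise, as do products and inequalities. We write the pseudo-energies as $\epsilon=\nu+u$ with $u$ real and bounded, and insert a coupling $s\in[0,1]$:
\begin{equation}\label{tba}
u+sK\LL(\nu+u)=0 .
\end{equation}
The TBA equations are the case $s=1$. Their scaling function is
\begin{equation}\label{cr}
c(r)=\frac3{\pi^2}\sum_a\int\nu_aL_a\,d\beta,\qquad L=\LL(\epsilon).
\end{equation}

We assume that $K_{ab}(\beta)=K_{ba}(-\beta)$ is real on $\R$, and that it is holomorphic and $O(e^{-|\Re\beta|})$ in a strip $|\Im\beta|<d_0$. This holds for the symmetric $S$-matrices of \cite{BK}, which are finite products of factors
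\[
f_\alpha=\frac{\sinh\frac12(\beta+i\pi\alpha)}{\sinh\frac12(\beta-i\pi\alpha)} .
\]
Indeed, each factor contributes $-\sin\pi\alpha/[2\pi(\cosh\beta-\cos\pi\alpha)]$ to the kernel. Fix $\kappa\ge1$ such that
\[
\sum_b\int|K_{ab}(z-x)|\,dx\le\kappa,\qquad h\sum_b\sum_{x\in h\mathbb Z}|K_{ab}(z-x)|\le\kappa
\]
for all $a$, all $z$ in the strip and all $0<h\le1$. Throughout, $\nm\cdot$ is the supremum norm on $\R$ or on a grid, and $\nm\cdot_2$ is the $L^2$ norm. Constants $C$ depend only on the kernel and the masses.

The matrix $\hat K(k)=\int e^{ik\beta}K(\beta)\,d\beta$ is Hermitian. We call the kernel
\begin{itemize}
\item \emph{stable} if $1-\hat K(k)$ is positive semidefinite for all real $k$;
\item \emph{of type I} if $1-\hat K(k)$ is positive definite for all real $k$;
\item \emph{of type II} if $(1-K)(1-P)=1-Q$ for real integrable convolution kernels $P,Q$ that satisfy, with some weights $\xi_a>0$,
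\[
\sum_b\nm{P_{ab}}_{L^1}\,\xi_b<\xi_a,\qquad \sum_b\nm{Q_{ab}}_{L^1}\,\xi_b\le\xi_a .
\]
\end{itemize}
Type II kernels are stable. For $t>0$ the matrix $(1-\hat K+t)(1-\hat P)=1+t-\hat Q-t\hat P$ is strictly diagonally dominant with respect to $\xi$, so $-t$ is not an eigenvalue of $1-\hat K$. Section \ref{use} shows that the minimal theories are of type I and the affine Toda theories of type II.

We begin with the linearized equations. A measurable vector function $\theta$, acting by multiplication, is \emph{$R$-confined} if $0\le\theta_a(\beta)\le\min\{1,e^{R-|\beta|}\}$. We always take $R\ge1$.

\begin{lemma}\label{lin}
Let $K$ be stable. There is $\mu\ge0$ such that the following hold for every $R$-confined $\theta$.
\begin{itemize}
\item[(a)] $1-\theta K$ and $1-K\theta$ are invertible on $L^\infty$, with inverses of norm at most $CR^{\mu+1}$.
\item[(b)] For type I these norms are at most $C$.
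\item[(c)] For type I, and for type II if $\sup\theta<1$, one has the maximum principle
\[
\nm{(1-\theta K)^{-1}(1-\theta)}\le C .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $\det(1-\hat K(k))$ is real analytic and tends to $1$ at infinity. Its real zeros thus form a finite set $Z$ and have finite order. Hence
\[
1-\hat K(k)\ge C^{-1}\min\{1,\operatorname{dist}(k,Z)\}^\mu
\]
for some $\mu$, with $\mu=0$ if $Z$ is empty. Split $z\in L^2$ into its parts $z_1$ on $|\beta|\le R+1$ and $z_2$ outside. Let $E$ be the neighbourhood of $Z$ of radius $1/(CR)$. Since $|\hat z_1|^2\le2(R+1)\nm z_2^2$, for large $C$ the frequencies in $E$ carry at most $\frac12\nm z_2$ of the norm of $z_1$. Plancherel's theorem gives
\[
\nm z_2\le\tfrac12\nm z_2+\nm{z_2}_2+CR^{\mu/2}\ip z{(1-K)z}^{1/2},
\]
and therefore
\begin{equation}\label{poin}
\nm z_2^2\le CR^\mu\big(\ip z{(1-K)z}+\nm{z_2}_2^2\big).
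\end{equation}

Now let $v=\theta Kv+f$ with $v,f$ bounded. Put $y=Kv$, $z=\theta y$ and $X=\ip zy=\sum_a\int\theta_ay_a^2$. Then $y=Kz+Kf$ and $X\ge\nm z_2^2$. Since $1-\theta\ge\theta$ for $|\beta|>R+1$, we have $X-\nm z_2^2\ge\nm{z_2}_2^2$. Thus
\[
\ip z{Kf}=X-\ip z{Kz}\ge\ip z{(1-K)z}+\nm{z_2}_2^2 .
\]
By \eqref{poin} and the Cauchy--Schwarz inequality,
\[
X\le\ip z{Kf}+\kappa\nm z_2^2\le CR^\mu\ip z{Kf}\le CR^{\mu+1/2}X^{1/2}\nm f .
\]
Hence $\nm v\le(1+\kappa)\nm f+C\nm z_2\le CR^{\mu+1}\nm f$. The operator $\theta K$ is compact by the Arzel\`a--Ascoli theorem, so this estimate implies invertibility. Finally, $(1-K\theta)^{-1}=1+K(1-\theta K)^{-1}\theta$.

(b) Here $K\le1-c_0$ on $L^2$ for some $c_0>0$. We use exponential weights in the manner of Combes and Thomas \cite{CT}. Let $\omega(\beta)=e^{-\gamma|\beta-x|}$ with $0<\gamma\le\frac12$. The decay of the kernel shows that $\omega K\omega^{-1}-K$ has $L^2$ norm at most $C\gamma$. With $y,z$ as above we have $z^2\le zy$, so
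\[
\nm{\omega z}_2^2\le\ip{\omega z}{\omega y}\le(1-c_0+C\gamma)\nm{\omega z}_2^2+C\nm{\omega z}_2\nm{\omega f}_2 .
\]
Fix $\gamma$ with $C\gamma\le c_0/2$. Then $\nm{\omega v}_2\le C\nm{\omega f}_2$. Since $|Kv(x)|\le C\nm{\omega v}_2$,
\begin{equation}\label{ct}
|v(x)|\le|f(x)|+C\nm{e^{-\gamma|\cdot-x|}f}_2 .
\end{equation}
This proves (b). Only $0\le\theta\le1$ was used in \eqref{ct}.

(c) For type I this follows from (b). For type II use the norm $\nm y_\xi=\max_a\nm{y_a}/\xi_a$, in which $\nm P_\xi<1$ and $\nm Q_\xi\le1$. Let $v=\theta Kv+(1-\theta)f$ and write $v=(1-P)y$. The factorization turns this equation into
\[
y=\theta Qy+(1-\theta)(Py+f).
\]
Put $Y=\nm y_\xi$ and $Y'=\nm P_\xi Y+\nm f_\xi$. If $Y'<Y$, the last equation gives $Y\le Y-(1-\sup\theta)(Y-Y')$, which is impossible. So $Y\le\nm f_\xi/(1-\nm P_\xi)$, and $\nm v\le C\nm f$.
\end{proof}

The occupation numbers are confined. Suppose $\nm u\le U$ and let $R=\max\{1,\log(2(U+1)/r)\}$. For $|\beta|\ge R$ we have $\nu\ge(U+1)e^{|\beta|-R}\ge U+1+|\beta|-R$, so
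\begin{equation}\label{conf}
\nu\ge1,\qquad \vartheta(\nu+u)\le e^{R-|\beta|},\qquad \LL(\nu+u)\le e^{R-|\beta|}\qquad(|\beta|\ge R).
\end{equation}
Note that $R\le C(\Lambda+\log(1+U))$.

\begin{theorem}\label{exist}
Let $K$ be stable. For every $r>0$ and $s\in[0,1]$, equation \eqref{tba} has exactly one bounded solution $u_s$, and $u_s$ is continuously differentiable in $s$. The function $L_s=\LL(\nu+u_s)$ satisfies $\nm{L_s}\le C\Lambda^{\mu+1}$. This improves to $C\log\Lambda$ for type II and to $C$ for type I.
\end{theorem}

\begin{proof}
Take any bounded solution and put $g=\epsilon+L$. Then $e^{-g}+e^{-L}=1$, and \eqref{tba} reads
\begin{equation}\label{gform}
(1-sK)L+\nu=g .
\end{equation}
Thus $L+\nu+g=2g+sKL$. Multiplying by $L/(L+\nu+g)$ gives
\[
L=\theta'KL+\phi,\qquad \theta'=\frac{sL}{L+\nu+g},\qquad \phi=\frac{2gL}{L+\nu+g}.
\]
Here $\sup\theta'<1$, and $\theta'\le L/\nu$ is confined by \eqref{conf} with $U=\kappa\nm L$. Also $\phi\le2\min\{g,L\}\le2\log2$. Lemma \ref{lin}(a) gives
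\[
\nm L\le C(\Lambda+\log(1+\nm L))^{\mu+1},
\]
which implies $\nm L\le C\Lambda^{\mu+1}$, and hence $R\le C\Lambda$. Lemma \ref{lin}(b) gives the bound for type I.

For type II let $t=(\mu+1)\log\Lambda$ and split $\phi$ according to the size of $L$. Where $L\le t$ we have $\phi\le2t(1-\theta')$. Where $L>t$ we have $\phi\le2g\le4e^{-t}$. Apply Lemma \ref{lin}(c) to the first part and Lemma \ref{lin}(a) to the second. This gives $\nm L\le Ct+C\Lambda^{\mu+1}e^{-t}\le C\log\Lambda$.

For existence, start from $u_0=0$ and apply the implicit function theorem in the space of bounded continuous functions. The derivative of \eqref{tba} with respect to $u$ is $1-sK\theta$, where $\theta=\vartheta(\nu+u)$. It is invertible by Lemma \ref{lin}. Along the branch,
\begin{equation}\label{duds}
\frac{du_s}{ds}=-K(1-s\theta K)^{-1}L_s .
\end{equation}
By the bounds just proved this is uniformly bounded, so the branch reaches $s=1$. The difference of two solutions $u,u'$ is annihilated by $1-sK\bar\theta$, where $\bar\theta=\int_0^1\vartheta(\nu+tu+(1-t)u')\,dt$ is confined. Hence $u=u'$.
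\end{proof}

\section{Description of the Solution Method}\label{method}

From now on $K$ is stable. Choose $W$ with $\nm{L_s}\le W-2$ for all $s$. Call $u$ \emph{admissible} if it is real on $\R$, holomorphic in $|\Im\beta|<d_0$, and bounded there by $\kappa W$. The solutions $u_s=-sKL_s$ are admissible. By Lemma \ref{lin} and \eqref{conf} there are $\Gamma\ge\chi\ge1$ such that
\begin{equation}\label{stab}
\nm{(1-s\theta K)^{-1}},\ \nm{(1-sK\theta)^{-1}}\le\Gamma,\qquad
\nm{(1-s\theta K)^{-1}(1-s\theta)}\le\chi
\end{equation}
for all $s\in[0,1]$ and all $\theta=\vartheta(\nu+u)$ with $u$ admissible. Table \ref{tab} lists the values that we use.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}\hline
\emph{kernel}&$W$&$\Gamma$&$\chi$\\ \hline\hline
type I&$C$&$C$&$C$\\ \hline
type II&$C\log\Lambda$&$C\Lambda^{\mu+1}$&$C$\\ \hline
any stable&$C\Lambda^{\mu+1}$&$C\Lambda^{\mu+1}$&$\Gamma$\\ \hline
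\end{tabular}
\caption{Size and stability bounds as functions of $\Lambda$.}\label{tab}
\end{table}

\paragraph{Grids.} Let $e^{-p}$, with $p\ge2$, be the required accuracy. Let $d$ be the largest number with
\[
d\le\min\{1,d_0/2\},\qquad d\,(2\kappa W+2+2\kappa W/d_0)\le\pi/2 ,
\]
so that $1/d\le CW$. Put $G=C_1\Gamma^2W$. The constant $C_1\ge e^2$ depends only on the kernel and the masses, and is chosen large enough for the proofs below. Define
\[
h_\ell=2^{-\ell}\frac{\pi d}{3\log G},\qquad q_\ell=G^{-2^\ell},\qquad \delta_\ell=e^{-2\pi d/h_\ell}=q_\ell^6 .
\]
The finest level $\ell_*$ is the least $\ell\ge0$ with $q_\ell\le e^{-p}$. The nested grids are $\Omega_\ell=h_\ell\mathbb Z\cap[-B,B]$, where
\[
B=\max\Big\{1,\ \log\frac{4(\kappa W+\log(1/\delta_{\ell_*}))}r\Big\}.
\]
The discrete convolution is
\[
(K_\ell y)(\beta)=h_\ell\sum_{x\in\Omega_\ell}K(\beta-x)y(x).
\]
It uses only grid values of $y$, but it is defined for all $\beta$ in the strip. We use it as the interpolation between levels. Restriction to a coarser grid is by injection.

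\paragraph{The W-cycle.} Given $s$ and an admissible $u$, put
\[
L=\LL(\nu+u),\qquad \theta=\vartheta(\nu+u),\qquad T=sK\theta,\qquad T_\ell=sK_\ell\theta .
\]
Let $A_\ell$ be the matrix of $1-T_\ell$ on $\Omega_\ell$. We define linear maps $\MM_\ell$ that approximate $A_\ell^{-1}$. On level $0$, delete from $A_0$ the entries that join points more than $6\log G$ apart, and let $\MM_0$ be the inverse of the resulting band matrix. For $\ell\ge1$ and a vector $f$ on $\Omega_\ell$, compute
\begin{equation}\label{cycle}
\begin{aligned}
y&=T_\ell f&&\text{on }\Omega_\ell,\\
z_1&=\MM_{\ell-1}y,\qquad z_2=z_1+\MM_{\ell-1}(y-A_{\ell-1}z_1)&&\text{on }\Omega_{\ell-1},\\
\MM_\ell f&=f+y+T_{\ell-1}z_2&&\text{on }\Omega_\ell .
\end{aligned}
\end{equation}

\paragraph{The Newton step.} A step on level $\ell$ at coupling $s$ replaces $u$ by
\begin{equation}\label{step}
u^+=-sK_\ell\,(L-\theta\,\MM_\ell f),\qquad\text{where } f=-u-sK_\ell L .
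\end{equation}
The function $u^+$ is stored through the grid vector $s(L-\theta\MM_\ell f)$.

\paragraph{The algorithm.} Put
\[
\eta=\frac1{4\kappa\chi},\qquad \tau=\frac{\eta}{2\kappa\chi W},\qquad j_*=\Big\lceil\frac1\tau\log\frac{2\kappa W\Gamma}\eta\Big\rceil .
\]
Let $s_j=1-e^{-j\tau}$ for $0\le j\le j_*$, and $s_{j_*+1}=1$. Start from $u=0$.
\begin{enumerate}
\item For $j=1,\dots,j_*+1$, make one step on level $0$ at coupling $s_j$.
\item Make $\lceil3\log G\rceil$ more steps on level $0$ at $s=1$.
\item For $\ell=1,\dots,\ell_*$, make one step on level $\ell$ at $s=1$.
\item Return the last iterate $\tilde u$ and
$\tilde c=\dfrac{3h_{\ell_*}}{\pi^2}\displaystyle\sum_a\sum_{x\in\Omega_{\ell_*}}\nu_a(x)\LL(\nu_a(x)+\tilde u_a(x))$.
\end{enumerate}

\section{Performance of the Method}

We count one unit for each real arithmetic operation or comparison, and for each evaluation of the kernel or of an elementary function.

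\begin{theorem}\label{main}
Let $K$ be stable, $r>0$ and $p\ge2$. Let $\epsilon$ be the solution of the TBA equations. The algorithm returns $\tilde u$ and $\tilde c$ with
\[
\sup_{a,\ \beta\in\R}|\nu_a(\beta)+\tilde u_a(\beta)-\epsilon_a(\beta)|\le e^{-p},\qquad |\tilde c-c(r)|\le e^{-p}.
\]
The total number of operations is at most
\[
\begin{array}{ll}
C\,p\,(\Lambda+\log p)\,\log p\,\log(p\Lambda)&\text{for type I},\\[3pt]
C\,p\log^3p\ \,\Lambda\log^{10}\Lambda&\text{for type II},\\[3pt]
C\,p\log^3p\ \,\Lambda^C&\text{for every stable kernel}.
\end{array}
\]
\end{theorem}

We estimate in turn the quadrature, the cycle and the Newton step. The constants $C$ in the next three lemmas do not depend on $C_1$. We use the following trapezoidal bound \cite[Theorem 5.1]{TW}. Let $F$ be holomorphic in $|\Im z|<d$, tend to zero uniformly at infinity, and have $L^1$ norm at most $m$ on every horizontal line. Then
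\begin{equation}\label{trap}
\Big|h\sum_{x\in h\mathbb Z}F(x)-\int_\R F\Big|\le\frac{2m}{e^{2\pi d/h}-1}.
\end{equation}

\begin{lemma}\label{quad}
Let $u$ be admissible and $0\le\ell\le\ell_*$. Let $y$ be holomorphic and bounded in $\Sigma=\{|\Im\beta|<d\}$. Then
\begin{gather*}
\nm{(K-K_\ell)L}\le CW\delta_\ell,\qquad \nm{(K-K_\ell)\theta y}\le C\delta_\ell\sup_\Sigma|y|,\\
\Big|\int\nu_aL_a-h_\ell\sum_{\Omega_\ell}\nu_aL_a\Big|\le CW^2\delta_\ell .
\end{gather*}
\end{lemma}

\begin{proof}
Fix a component, and let $z\in\Sigma$ have real part $x$. Then $|\Im\nu(z)|\le d\nu(x)$, $\Re\nu(z)\ge\nu(x)/2$ and $|\nu(z)|\le\nu(x)$. Cauchy's estimate gives $|\Im u(z)|\le2d\kappa W/d_0$.

If $\nu(x)\le2\kappa W+2$, the choice of $d$ ensures $|\Im(\nu+u)(z)|\le\pi/2$. Otherwise $\Re(\nu+u)(z)\ge\nu(x)/2-\kappa W\ge1$. In both cases $\Re(1+e^{-\nu-u})\ge\frac12$. So $L$ and $\theta$ are holomorphic in $\Sigma$, with
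\[
|\theta(z)|\le3,\qquad |L(z)|\le CW\,\Phi(\nu(x)),\qquad \Phi(t)=\min\{1,e^{\kappa W-t/2}\}.
\]
Moreover,
\begin{equation}\label{phi}
\int\nu\,\Phi(\nu)\,d\beta\le CW .
\end{equation}
To see this, use $t\Phi(t)\le CW$ on $|\beta|\le1$. On $|\beta|\ge1$ use $\nu\le2|\nu'|$ and $\int_0^\infty\Phi=2\kappa W+2$.

Now \eqref{trap} gives all three bounds for the infinite grid $h_\ell\mathbb Z$. At real points with $|x|>B$ we have $L,\theta\le e^{\kappa W-\nu}\le\delta_{\ell_*}e^{-\nu/2}$ and $\nu\ge e^{|x|-B}$. The omitted terms therefore add at most $C\delta_{\ell_*}$, multiplied by $\nm y$ in the second bound.
\end{proof}

\begin{lemma}\label{mg}
For admissible $u$ and $0\le\ell\le\ell_*$, the cycle is well defined, and
\[
\nm{(1-T_\ell)^{-1}}\le C\Gamma,\qquad \rho_\ell:=\nm{\MM_\ell-A_\ell^{-1}}\le G^{-2}q_\ell .
\]
\end{lemma}

\begin{proof}
We work on bounded continuous functions. The function $T_\ell y$ is holomorphic and bounded by $\kappa\nm y$ in $\Sigma$. Lemma \ref{quad} thus gives
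\begin{equation}\label{cc}
\nm{(T-T_j)T_\ell}\le C\delta_j\qquad(0\le j\le\ell_*).
\end{equation}
Whenever $1-V$ is invertible, we have the identity
\begin{equation}\label{ab}
1-\big[1+(1-V)^{-1}T_\ell\big](1-T_\ell)=(1-V)^{-1}(T_\ell-V)T_\ell .
\end{equation}
For $V=T$ the right side has norm at most $C\Gamma\delta_\ell\le\frac12$. So $1-T_\ell$ is injective. It is invertible because $T_\ell$ has finite rank, and its inverse has norm at most $2(1+\kappa\Gamma)$. The same bound holds for $A_\ell^{-1}$, since a grid vector extends to a continuous function of equal norm.

The entries deleted from $A_0$ form a matrix of norm at most $Ce^{-6\log G}=C\delta_0$. Hence $\MM_0$ exists and $\rho_0\le C\Gamma^2\delta_0\le G^{-5}$.

Let $\ell\ge1$. If $z_2$ in \eqref{cycle} were replaced by $z=A_{\ell-1}^{-1}y$, the output would be $[1+(1-T_{\ell-1})^{-1}T_\ell]f$. By \eqref{ab} with $V=T_{\ell-1}$ and by \eqref{cc}, this differs from $A_\ell^{-1}f$ by at most $C\Gamma^2\delta_{\ell-1}\nm f$. With $D=A_{\ell-1}^{-1}-\MM_{\ell-1}$ we have $z-z_1=Dy$ and $z-z_2=DA_{\ell-1}Dy$. Consequently
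\[
\rho_\ell\le C\Gamma^2\delta_{\ell-1}+C\rho_{\ell-1}^2\le G(\delta_{\ell-1}+\rho_{\ell-1}^2).
\]
Now $q_\ell=q_{\ell-1}^2$ and $\delta_{\ell-1}\le G^{-4}q_\ell$. Induction gives $\rho_\ell\le2G^{-3}q_\ell\le G^{-2}q_\ell$.
\end{proof}

\begin{lemma}\label{newton}
Let $u$ be admissible, with $\sigma=\nm{u-u_s}\le\eta$. Then the result $u^+$ of \eqref{step} is admissible, and
\[
\nm{u^+-u_s}\le\kappa\chi\sigma^2+G\delta_\ell+G\rho_\ell\sigma .
\]
\end{lemma}

\begin{proof}
The exact Newton correction is $v=-(1-T)^{-1}(u+sKL)$. Using $u_s=-sKL_s$ and $(1-T)^{-1}K=K(1-s\theta K)^{-1}$, we find
\[
u+v-u_s=K(1-s\theta K)^{-1}s\zeta,\qquad \zeta=L_s-L+\theta(u_s-u).
\]
The function $\zeta$ is a second-order Taylor remainder of $\LL$. Since $\LL''=\vartheta(1-\vartheta)$, $|\LL'''|\le\LL''$ and $\sigma\le\frac14$, we have $|\zeta|\le(1-\theta)\sigma^2\le(1-s\theta)\sigma^2$. By \eqref{stab},
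\[
\nm{u+v-u_s}\le\kappa\chi\sigma^2,\qquad\text{and so}\qquad \nm v\le2\sigma\le\tfrac12 .
\]
Also $\nm L\le W-\frac74$. The equation $v=-u-sK(L-\theta v)$ then shows that $v$ is holomorphic and bounded by $2\kappa W$ in $\Sigma$.

Regard $f$ in \eqref{step} as a function on $\R$, and let $v_\ell=(1-T_\ell)^{-1}f$. Then
\[
(1-T_\ell)(v_\ell-v)=s(K-K_\ell)(L-\theta v).
\]
Lemmas \ref{quad} and \ref{mg} give $\nm{v_\ell-v}\le C\Gamma W\delta_\ell$ and $\nm f\le(1+\kappa)\sigma+CW\delta_\ell$. On the grid, $\nm{\MM_\ell f-v_\ell}\le\rho_\ell\nm f$. The error bound now follows from
\[
u^+=u+f+T_\ell\MM_\ell f=u+v_\ell+T_\ell(\MM_\ell f-v_\ell).
\]
The same estimates give $\nm{\MM_\ell f}\le\frac12+G\delta_\ell+G\rho_\ell\sigma\le1$. Hence $\nm{L-\theta\MM_\ell f}\le W$, and $u^+$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Accuracy.} We take $C_1$ so large that $G\ge4\kappa\chi$, that is, $\eta\ge1/G$. On level $0$, Lemmas \ref{mg} and \ref{newton} show that a step changes an error $\sigma\le\eta$ into an error of at most
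\begin{equation}\label{lev0}
\sigma/3+G^{-5}\le\eta/2 .
\end{equation}
Since $L_s\le W\le W(1-s\theta)/(1-s)$, equations \eqref{duds} and \eqref{stab} give
\[
\Big\lVert\frac{du_s}{ds}\Big\rVert\le\kappa W\min\Big\{\frac\chi{1-s},\ \Gamma\Big\}.
\]
The first bound gives $\nm{u_{s_{j+1}}-u_{s_j}}\le\kappa W\chi\tau=\eta/2$ for $j<j_*$. The second gives the same bound for $j=j_*$. By induction from $u_0=0$, every step of stage 1 starts within $\eta$ of its target and ends within $\eta/2$. By \eqref{lev0}, stage 2 reduces the error to at most $\frac14G^{-3}+\frac32G^{-5}\le G^{-2}q_0$.

Suppose that the error before level $\ell$ of stage 3 is at most $G^{-2}q_{\ell-1}$. Then each of the three terms in Lemma \ref{newton} is at most $G^{-3}q_\ell$, so the new error is at most $G^{-2}q_\ell$. We conclude that $\nm{\tilde u-u_1}\le G^{-2}q_{\ell_*}\le e^{-p}$.

On the real line, $|\LL(\nu+\tilde u)-L_1|\le\Phi(\nu)\nm{\tilde u-u_1}$. By \eqref{phi} and Lemma \ref{quad},
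\[
|\tilde c-c(r)|\le CWG^{-2}q_{\ell_*}+CW^2q_{\ell_*}^6\le q_{\ell_*}\le e^{-p}.
\]

\emph{Cost.} We have $\ell_*\le C\log p$ and $B\le C(\Lambda+\log p)$. The size $N_0$ of the coarsest grid, the size $N$ of the finest grid, and the bandwidth $w$ of the level $0$ matrix satisfy
\[
N_0\le CBW\log G,\qquad N\le CBW(p+\log G),\qquad w\le CW\log^2G .
\]
In particular $\log N\le C\log(p\Lambda)$. Applying $K_\ell$ on $\Omega_\ell$ or $\Omega_{\ell+1}$ amounts to $n^2$ Toeplitz products. With the FFT this costs $C2^\ell N_0\log N$.

Each Newton step factorizes one band matrix, at cost $CN_0w^2$. Each application of $\MM_0$ then costs $CN_0w$. The cost $\mathcal W_\ell$ of applying $\MM_\ell$ obeys $\mathcal W_\ell\le2\mathcal W_{\ell-1}+C2^\ell N_0\log N$, so
\[
\mathcal W_\ell\le C2^\ell N_0(\ell\log N+w).
\]
Stages 1 and 2 contain at most $C\chi^2W\log G$ steps. Summing over all steps bounds the total work by
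\begin{equation}\label{work}
CN(\log p\,\log N+w)+CN_0(w^2+\log N)(\chi^2W\log G+\log p).
\end{equation}

It remains to insert Table \ref{tab}. For type I the quantities $W,G,\chi,w$ are bounded. For type II, $W$ and $\log G$ are $O(\log\Lambda)$ and $\chi$ is bounded. The two terms of \eqref{work} are then at most $CBp\log^2p\,\log^5\Lambda$ and $CB\log^2p\,\log^{10}\Lambda$, and $B\le C\Lambda\log p$. For a general stable kernel, $W,G,\chi,w$ are at most $C\Lambda^C$. The three bounds follow.
\end{proof}

For comparison, we give lower bounds for the usual iteration. They hold even when its integrals are evaluated exactly.

\begin{proposition}\label{picard}
Let $n=1$, $K>0$ and $\int K=1$, as in the sinh-Gordon model. Put $u^{(0)}=0$ and $u^{(j+1)}=-K\LL(\nu+u^{(j)})$. For fixed $r$, reaching an error $e^{-p}$ takes at least a constant times $p$ sweeps as $p\to\infty$. For small $r$, reaching an error $1$ takes at least $\Lambda^2/(C\log\Lambda)$ sweeps.
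\end{proposition}

\begin{proof}
The iteration map preserves order, so $u_1\le u^{(j)}\le0$. The errors $y_j=u^{(j)}-u_1$ therefore satisfy $y_0>0$ and $y_{j+1}\ge K\vartheta(\nu)y_j$. Thus $\min_{|\beta|\le1}y_j$ decreases by at most a fixed factor per sweep. This proves the first claim.

For the second, put $L^{(j)}=\LL(\nu+u^{(j)})$. Then $e^{\nm{L^{(j+1)}}}\le1+e^{\nm{L^{(j)}}}$, so $e^{\nm{L^{(j)}}}\le j+2$. Now test \eqref{gform} against $\psi(\beta/\Lambda)$, where $\psi\ge0$ is a fixed smooth bump supported in $[-\frac12,\frac12]$. As $K$ is even and has integral $1$, Taylor's formula gives $\nm{(1-K)\psi(\cdot/\Lambda)}_{L^1}\le C/\Lambda$. On the support, $\nu\le Ce^{-\Lambda/2}$ and $g\ge e^{-\nm{L_1}}$. The kernel is of type II with $P=0$, so Theorem \ref{exist} yields
\[
e^{-\nm{L_1}}\le C\nm{L_1}\Lambda^{-2}+Ce^{-\Lambda/2}\le C\Lambda^{-2}\log\Lambda .
\]
An error of at most $1$ forces $\nm{L^{(j)}}\ge\nm{L_1}-1$, and the claim follows.
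\end{proof}

\section{Use of the Algorithm}\label{use}

We now check the hypotheses for the standard theories.

\paragraph{Minimal theories.} Let $I$ be the incidence matrix of an $ADE$ or tadpole diagram with Coxeter number $\mathsf h$. The minimal $S$-matrix has \cite{Z2,RTV}
\[
1-\hat K(k)=\Big(1-\frac{I}{2\cosh(\pi k/\mathsf h)}\Big)^{-1}.
\]
The eigenvalues of $I$ lie in $(-2,2)$, so the kernel is of type I. The test case of \cite{BK}, the perturbed minimal model $\MM_{2,7}$, has
\[
S_{11}=f_{2/5}f_{3/5},\qquad S_{12}=f_{1/5}f_{2/5}f_{3/5}f_{4/5},\qquad S_{22}=S_{11}S_{12}.
\]
It corresponds to $I=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ and $\mathsf h=5$, and it satisfies $1-\hat K\ge\frac34$.

For type I, the cost of computing $c(r)$ can also be bounded independently of $r$.

\begin{corollary}
For a kernel of type I, the limit $c(0)=\lim_{r\to0}c(r)$ exists. For every $r\ge0$, the value $c(r)$ can be computed to accuracy $e^{-p}$ in at most $Cp^2\log^2p$ operations.
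\end{corollary}

\begin{proof}
We show that $|c(r)-c(r')|\le Cr^\gamma$ for $0<r'<r\le1$, with $\gamma$ as in \eqref{ct}. It then suffices to apply Theorem \ref{main} at $\max\{r,e^{-Cp}\}$ with accuracy $e^{-p-1}$.

Split $\cosh\beta$ in \eqref{cr} into two exponentials. We treat the part containing $e^\beta$; the other is handled by reflection. Shift the rapidity by $\log(2/r)$. This part becomes $3\pi^{-2}\sum_aM_a\int e^\beta L_a$, and the driving term becomes $M_a(e^\beta+r^2e^{-\beta}/4)$. Do the same for $r'$, and mark the corresponding quantities by primes.

The difference $v=L'-L$ satisfies $v=\bar\theta Kv+f$. Here $f=\bar\theta(\nu-\nu')$, and $\bar\theta$ is the mean of $\vartheta$ between $\epsilon$ and $\epsilon'$. By Theorem \ref{exist}, $v$ and hence $f$ are bounded by $C$. Thus
\[
|f|\le C\min\{1,r^2e^{-\beta}\}\le Cr^\gamma e^{-\gamma\beta/2}.
\]
By \eqref{ct}, the last bound also holds for $v$, and hence for $Kv$. For $\beta\ge0$ we have $\bar\theta\le C\exp(-e^\beta)$, so there $|v|\le Cr^\gamma\exp(-e^\beta)$. Together these give $\int e^\beta|v|\le Cr^\gamma$.
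\end{proof}

\paragraph{Affine Toda theories.} Let $I$ be the incidence matrix of a simple Lie algebra. Let $t_a\in\{1,2,3\}$ be its symmetrizers, so that $I_{ab}t_b=I_{ba}t_a$ and $I_{ab}\le t_a$. At real coupling, the universal form of the $S$-matrix \cite{Oo,FKS2} gives $1-\hat K=\Delta(\mathsf C-\mathsf I)^{-1}$. Here $\Delta$ and $\mathsf C$ are diagonal,
\[
\Delta_{aa}=4\sinh(xk)\sinh(t_ayk),\qquad \mathsf C_{aa}=2\cosh((x+t_ay)k),\qquad
\mathsf I_{ab}=\frac{\sinh(I_{ba}yk)}{\sinh(yk)},
\]
and $x,y>0$ depend on the coupling. For simply laced algebras this is eq.~(48) of \cite{FKS}. The type II factorization holds with
\[
\hat P=\mathsf I\,\mathsf C^{-1},\qquad \hat Q_{ab}=\delta_{ab}\frac{\cosh((x-t_ay)k)}{\cosh((x+t_ay)k)} .
\]
Every non-zero entry is a positive combination of functions $\cosh(\alpha k)/\cosh(\alpha'k)$ with $|\alpha|<\alpha'$. Such a function is the Fourier transform of a probability density. So the $L^1$ norms of the entries are given by $\hat P(0)=I^{\mathsf T}/2$ and $\hat Q(0)=1$. Take $\xi$ to be the Perron vector of $I^{\mathsf T}$, whose eigenvalue is less than $2$. The kernel is of type II.

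\paragraph{Non-negative kernels.} Suppose $K_{ab}\ge0$, as for pure CDD factors and the staircase model. If the symmetric matrix $\hat K(0)$ has spectral radius at most $1$, the kernel is of type II. Take $P=0$, $Q=K$, and for $\xi$ the Perron vectors of the irreducible blocks.

If the spectral radius exceeds $1$, there is no bounded solution for small $r$. This is the known breakdown of the TBA at a finite length \cite{MS,Cam}, and the proof is short. The compression of $K$ to a long interval has a top eigenvalue $\lambda>1$ with an eigenfunction $\psi\ge0$. Extended by zero, it satisfies $K\psi\ge\lambda\psi$. Since $\max\{g,L\}\ge\log2$, equation \eqref{gform} gives
\[
\ip\psi\nu\ge\ip\psi{g+(\lambda-1)L}\ge\min\{1,\lambda-1\}\,\ip\psi1\log2 .
\]
The left side is proportional to $r$, so this fails for small $r$. Among non-negative kernels, Theorem \ref{main} therefore covers exactly those whose TBA equations are solvable for all $r$.

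\section{Conclusions}

For every stable diagonal kernel, the TBA equations can be solved to $p$ digits in $O(p\log^3p)$ arithmetic operations, without a good initial guess. For the minimal theories, the affine Toda theories and all non-negative stable kernels, the cost is also nearly linear in $\log(1/r)$. For the sinh-Gordon model, up to logarithms, the work is $p\log(1/r)$. By Proposition \ref{picard}, the usual iteration on a grid of that size multiplies this by at least of order $p$ at fixed $r$, and by nearly $\log^2(1/r)$ at fixed $p$.

The bounds count operations on real numbers, and we have not analysed rounding errors. The constants depend on the $S$-matrix, including the number of particles, and are not optimized. We have not determined the precision at which the method becomes faster in practice. It also remains open whether nearly linear cost in $\log(1/r)$ can be reached for every stable kernel.

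\end{document}
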